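# Closed-Form Solution of the One-Dimensional BEC to BCS Quench for Molecules of Finite Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** A condensate of fermion pairs that suddenly starts to evolve with the attractive Gaudin-Yang Hamiltonian undergoes a BEC-to-BCS quench. Earlier work treated pointlike molecules, using a conjectured overlap formula and a numerical solution of the Quench Action equations. Here we solve the quench for a normalisable family of condensates whose molecules have any size below that of the final bound state. We derive the overlaps with the Bethe states at finite volume and find that the formula in use for pointlike molecules contains a spurious factor. We then solve the saddle-point equations in closed form at every coupling and density. All the stationary rapidity distributions are rational functions, and the fraction of bound fermions is algebraic. This fraction tends to $2-2^{1/4}$ at high density. For small molecules it grows with the density, and it vanishes in the pointlike limit. The quartic tail relevant to Tan's relations belongs to the unbound fermions, not to the pairs.

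---

In a quasi one-dimensional Fermi gas, the passage from a molecular Bose-Einstein condensate (BEC) to a Bardeen-Cooper-Schrieffer (BCS) state can be followed exactly [1]. The BCS side is described by the integrable Gaudin-Yang model [2]. Rylands, Calabrese and Bertini [3] asked what happens when this passage is sudden. They applied the Quench Action method [4] to a condensate of pointlike molecules, and the same quench was later used to study counting statistics [5].

Their treatment has three limitations. The initial state has infinite norm. Its overlaps come from a continuum limit of a formula conjectured for the Hubbard model [6]. Finally, the saddle-point equations are solved numerically, whereas closed forms are known for the Bose gas [7,8] and for some spin chains [9]. In this Letter we remove all three limitations, and we find that the physical conclusions change.

We consider $N=2\mathcal N$ fermions, with $\mathcal N$ even, on a ring of length $L$ at density $d=N/L$. They evolve with

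$$
H=-\sum_{j}\partial_{x_j}^2+2c\sum_{i<j}\delta(x_i-x_j),\qquad c<0. \tag{1}
$$

The initial state of Ref. [3] is

$$
|\Psi_0\rangle=\int_{\mathcal D_{\mathcal N}}\!d\boldsymbol x\,\prod_{j=1}^{\mathcal N}\Psi_-^\dagger(x_j)\Psi_+^\dagger(x_j)|0\rangle , \tag{2}
$$

where $\mathcal D_n=\{0\le x_1<\dots<x_n\le L\}$. We give the molecules a size $1/\kappa$ and study

$$
|\Phi_\kappa\rangle=\int\! d\boldsymbol x\,d\boldsymbol y\prod_{j=1}^{\mathcal N}e^{-\kappa(y_j-x_j)}\Big[1-e^{-2b(x_{j+1}-y_j)}\Big]S^\dagger(x_j,y_j)|0\rangle . \tag{3}
$$

Here $b=\kappa+c/2>0$, and $S^\dagger(x,y)=\Psi^\dagger_-(x)\Psi^\dagger_+(y)-\Psi^\dagger_+(x)\Psi^\dagger_-(y)$ creates a singlet. The integral runs over $0\le x_1<y_1<x_2<\dots<y_{\mathcal N}<x_{\mathcal N+1}\equiv x_1+L$, with $x_{\mathcal N}<L$.

The square bracket keeps neighbouring molecules apart. At $c=0$ it accounts exactly for the Pauli principle, and (3) is the number-projected BCS state with periodised pair wave function $e^{-\kappa|x|}$. For $c\ne0$ its range is shifted so that the quench is solvable. The state (2) is the limit of $(\kappa/2)^{\mathcal N}|\Phi_\kappa\rangle$ as $\kappa\to\infty$.

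We want the stationary state that describes local observables at late times in the thermodynamic limit. The singlet eigenstates $|\boldsymbol k,\boldsymbol\lambda\rangle$ of (1) are labelled by $N$ rapidities $k_j$ and $\mathcal N$ rapidities $\lambda_\alpha$, subject to [2]

$$
e^{ik_jL}=\prod_\alpha\frac{\lambda_\alpha-k_j-ic/2}{\lambda_\alpha-k_j+ic/2},\qquad
\prod_j\frac{\lambda_\alpha-k_j-ic/2}{\lambda_\alpha-k_j+ic/2}=\prod_{\beta\ne\alpha}\frac{\lambda_\alpha-\lambda_\beta-ic}{\lambda_\alpha-\lambda_\beta+ic}. \tag{4}
$$

Under the string hypothesis [10], a macrostate consists of unbound fermions, bound pairs and spin strings of length $n$. We denote their distributions by $\rho,\tilde\sigma,\sigma_n$ and those of their holes by $\rho^h,\tilde\sigma^h,\sigma_n^h$. The Quench Action method selects the macrostate that carries the weight of the initial state, so its input is the overlaps.

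Our first result gives these overlaps at finite $L$. They vanish unless $\boldsymbol k=\{\pm p_j\}_{j=1}^{\mathcal N}$ and $\boldsymbol\lambda=\{\pm\lambda_\alpha\}_{\alpha=1}^{\mathcal N/2}$. For generic solutions of this form,

$$
\frac{|\langle\boldsymbol k,\boldsymbol\lambda|\Psi_0\rangle|^2}{\langle\boldsymbol k,\boldsymbol\lambda|\boldsymbol k,\boldsymbol\lambda\rangle}
=\frac{\prod_{j=1}^{\mathcal N}p_j^2}{\prod_{\alpha=1}^{\mathcal N/2}\lambda_\alpha^2(\lambda_\alpha^2+c^2/4)}\,\frac{\det G^+}{\det G^-}. \tag{5}
$$

The Gaudin matrices $G^\pm$, the meaning of "generic" and all derivations are in the Supplemental Material. The derivation of (5) uses the known dimer overlaps of the Heisenberg chain [11] and Gaudin's norm formula [12]. It turns the density-of-states argument of Ref. [13] into an exact one. Prefactors of the same type occur in supersymmetric spin chains [14].

The formula of Ref. [3] equals (5) times $\prod_jc^2/(p_j^2+c^2/4)$. The free limit shows that this factor cannot be present. For $\mathcal N=2$ and $c=0$, four Slater determinants with momenta $\pm p_1,\pm p_2$ have overlap of modulus one with (2). The weights (5) do add up to $4$ as $c\to0$, while with the extra factor they vanish as $c^4$. The factor is exponential in $L$, so it changes the stationary state.

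To pass to finite size, we construct an operator $\mathcal T$ that commutes with $H$. Its kernel is the $N$-particle imaginary-time Green function of a single Hubbard atom with level $\kappa$ and interaction $c$. We show that

$$
|\Phi_\kappa\rangle=(2b)^{\mathcal N}\mathcal T|\Psi_0\rangle,\qquad
\langle\boldsymbol k,\boldsymbol\lambda|\Phi_\kappa\rangle=(2b)^{\mathcal N}\tau\,\langle\boldsymbol k,\boldsymbol\lambda|\Psi_0\rangle . \tag{6}
$$

With $Q_k(y)=\prod_{j=1}^N(y+ik_j)$ and $Q_\lambda(y)=\prod_{\alpha=1}^{\mathcal N}(y+i\lambda_\alpha)$, the eigenvalue is

$$
\begin{aligned}
\tau&=\frac1{Q_k(\kappa)}-\frac{e^{-\kappa L}\Lambda}{Q_k(\kappa)Q_k(\kappa+c)}+\frac{e^{-2bL}}{Q_k(\kappa+c)},\\
\Lambda&=Q_k(\kappa+c)\frac{Q_\lambda(b-c)}{Q_\lambda(b)}+Q_k(\kappa)\frac{Q_\lambda(b+c)}{Q_\lambda(b)} .
\end{aligned}\tag{7}
$$

The operator $\mathcal T$ is a counterpart of the oscillator Q-operators of graded chains [15] and of the Bose gas [16]. The idea of producing new integrable states by acting with a conserved operator comes from Ref. [17].

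We now take the thermodynamic limit under the same standard assumptions as Ref. [3]: the Quench Action principle, the string hypothesis, and a subexponential ratio $\det G^+/\det G^-$. From here on momenta are in units of $|c|$, unless $c$ is displayed.

The first term of $\tau$ dominates in every macrostate. The stationary state therefore minimises

$$
\mathcal A=\frac12\int\! dx\Big[\rho h+\tilde\sigma\tilde h+\sum_{n\ge1}\sigma_nh_n\Big]-\frac12\mathcal S_{\rm YY} \tag{8}
$$

at density $d$ and zero magnetisation. Here $\mathcal S_{\rm YY}$ is the Yang-Yang entropy and, with $f_n=\log(x^2+n^2/4)$,

$$
\begin{gathered}
h=2\log(x^2+\kappa^2)-f_0,\qquad h_n=\sum_{l=0}^{n-1}(f_l+f_{l+1}),\\
\tilde h=2\log\big[(x^2+b^2)(x^2+(b+1)^2)\big]+f_0-f_1 .
\end{gathered}\tag{9}
$$

Our main result is the minimiser in closed form. Let $s>2b$ be the unique solution of

$$
\frac2d=\frac1s+\frac1{s+1}+\frac{2s}{s^2-4b^2}. \tag{10}
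$$

Set $\nu^2=s^2/4-b^2$, $z=s(s+1)\nu^2$ and $r_m=(s+m+1)/2$. For real $x$ define

$$
\begin{gathered}
q(x)=x^2-\frac{s\nu^2}{(x+ir_0)^2-\nu^2},\qquad
D_m=\big[(x-\nu)^2+r_m^2\big]\big[(x+\nu)^2+r_m^2\big],\\
t_m=m+\frac{2r_ms\nu^2}{D_m},\qquad
Y_m=\frac{4x^2\,t_{m+1}t_{m-1}}{\big|q\big(x+i\frac{m+1}2\big)-q\big(x+i\frac{m-1}2\big)\big|^2}.
\end{gathered}\tag{11}
$$

The ratios $\zeta=\rho^h/\rho$, $\eta_n=\sigma_n^h/\sigma_n$ and $\tilde\eta=\tilde\sigma^h/\tilde\sigma$ are

$$
\zeta=\frac1{Y_1},\qquad \eta_n=Y_{n+1},\qquad
\tilde\eta=\frac{x^2(x^2+b^2)^2\big[(x^2+\beta)^2+\Gamma^2\big]}{z^2\,(x^2+1/4)}, \tag{12}
$$

where $\beta=b^2+s+1$ and $\Gamma^2=2\nu^2(s+1)(s+2)$. The distributions are the rational functions

$$
\rho=\frac d{4\pi}\partial_s\log(1+\zeta^{-1}),\quad
\tilde\sigma=\frac d{4\pi}\partial_s\log(1+\tilde\eta^{-1}),\quad
\sigma_n=-\frac d{4\pi}\partial_s\log(1+\eta_n^{-1}), \tag{13}
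$$

with derivatives taken at fixed $b$. We prove that they are non-negative. They also reproduce two quantities that can be computed directly from (3): the growth rate of the norm and the energy per molecule, $s^2-2b^2-c^2/2$.

The fraction of fermions that end up bound, $d_B=(2/d)\int\tilde\sigma$, is

$$
d_B=2-2\,\partial_s\,\mathrm{Re}\sqrt{\beta+i\Gamma}. \tag{14}
$$

It has the limits

$$
d_B\simeq\begin{cases}
8\kappa|c|/(2\kappa+|c|)^2, & d\to0,\\[2pt]
2-2^{1/4}, & d\to\infty,\\[2pt]
(4|c|+5d)/(2\kappa), & \kappa\to\infty .
\end{cases}\tag{15}
$$

The first is the squared overlap of one molecule with the two-body bound state, as it must be. The second depends on neither $\kappa$ nor $c$.

The third differs qualitatively from Ref. [3], where $d_B\to1$ at low density and increasing the density suppresses binding. We find that small molecules almost all dissociate, and that their neighbours help them to bind. As $\kappa\to\infty$ the weight moves to momenta of order $\kappa$, where $\rho\simeq2d\kappa^3/[\pi(k^2+\kappa^2)^2]$. No particles remain at finite rapidity in the pointlike limit.

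The tails of the distributions are

$$
\rho(k)\simeq\frac z{\pi k^4},\qquad\tilde\sigma(\lambda)\simeq\frac{z^2}{\pi\lambda^8}, \tag{16}
$$

in place of the $k^{-2}$ and $\lambda^{-4}$ laws of Ref. [3]. The correction $\lim\lambda^4\tilde\sigma(\lambda)$ to Tan's contact that was conjectured there therefore vanishes for every $\kappa$. The argument of Bouchoule and Dubail [18] suggests instead a correction proportional to $z$, due to the unbound fermions. We have not proved that modified relation.

*Discussion.* We have solved the BEC-to-BCS quench for a family of condensates with adjustable molecular size. The overlaps are derived at finite volume, and the whole stationary state follows from one root of the quartic equation (10). The size of the molecules controls how many of them survive, so it cannot be set to zero from the start.

The state (3) depends on the final coupling through $b$, and we do not claim that it is the ground state of a pre-quench Hamiltonian. This dependence is weak for $\kappa\gg|c|$. The local pair correlation follows from linear Feynman-Hellmann equations as in Ref. [3], now with the explicit input (12) and (13). We have not solved these in closed form. Doing so, and establishing the modified contact relation, are natural next steps.

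---

# Supplemental Material

The derivations are arranged as follows.

- Sec. I fixes conventions and states the two published formulas that we use.
- Sec. II constructs $\mathcal T$ and derives (6), (7) and the selection rule.
- Sec. III derives (5).
- Sec. IV obtains the saddle-point equations.
- Sec. V solves them.
- Sec. VI computes $d_B$ and checks the norm and the energy.

## I. Bethe Ansatz Conventions

On $\mathcal D_N$, a Bethe wave function takes values in $(\mathbb C^2)^{\otimes N}$ and reads

$$
\psi_{\boldsymbol k}(\boldsymbol x)=\sum_{P\in S_N}\varphi_P\,e^{i\sum_jk_{P_j}x_j}. \tag{S1}
$$

Exchanging $P_j$ and $P_{j+1}$ multiplies $\varphi_P$ by $\check R_j(k_{P_j}-k_{P_{j+1}})$, where

$$
\check R_j(u)=\frac{c-iu\,\mathcal P_{j,j+1}}{iu-c},\qquad \check R_j(u)\check R_j(-u)=1, \tag{S2}
$$

and $\mathcal P$ swaps two spins. The amplitude $\varphi=\varphi_{\rm id}$ is the Bethe vector with roots $\boldsymbol\lambda$ of the Heisenberg chain with inhomogeneities $\boldsymbol k$. For every $\kappa$ and $P$, with $u_j=\kappa+ik_{P_j}$,

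$$
\mathrm{tr}_0\big[(u_N+c\mathcal P_{0N})\cdots(u_1+c\mathcal P_{01})\big]\varphi_P=\Lambda\,\varphi_P , \tag{S3}
$$

where $\Lambda$ is given in (7).

We order paired rapidities as $\boldsymbol k=(p_1,-p_1,p_2,-p_2,\dots)$. A paired solution is *generic* if:

- the rapidities of each kind are distinct, and no factor in (4) or (S2) is singular;
- the Jacobian in $\boldsymbol\lambda$ of the second set of equations (4) is nonzero;
- no nontrivial sum $\sum_j\epsilon_jp_j$ with $\epsilon_j\in\{0,\pm1\}$ vanishes.

Limits of generic solutions are covered by continuity.

Let $\phi_n(x)=nc/(x^2+n^2c^2/4)$ and $\phi_n^\pm(x,y)=\phi_n(x-y)\pm\phi_n(x+y)$. On paired solutions, the Jacobian $\det G$ of the logarithmic Bethe equations factorises as $\det G^+\det G^-$, with

$$
\begin{gathered}
G^\pm_{ij}=\delta_{ij}\Big[L+\sum_\alpha\phi_1^+(p_j,\lambda_\alpha)\Big],\qquad
G^\pm_{j\alpha}=G^\pm_{\alpha j}=-\phi_1^\pm(p_j,\lambda_\alpha),\\
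G^\pm_{\alpha\beta}=\delta_{\alpha\beta}\Big[\sum_j\phi_1^+(p_j,\lambda_\alpha)-\sum_\gamma\phi_2^+(\lambda_\alpha,\lambda_\gamma)\Big]+\phi_2^\pm(\lambda_\alpha,\lambda_\beta).
\end{gathered}\tag{S4}
$$

We write $G_{\rm s}$ and $G^\pm_{\rm s}$ for the $\lambda\lambda$ blocks.

*Dimer overlap.* Let $\langle{\rm D}|=(\langle-+|-\langle+-|)^{\otimes\mathcal N}$. For real $p_j$ and paired roots solving the second set of equations (4),

$$
\frac{|\langle{\rm D}|\varphi\rangle|^2}{\|\varphi\|^2}
=\frac{\prod_j(p_j^2+c^2/4)}{\prod_\alpha\lambda_\alpha^2(\lambda_\alpha^2+c^2/4)}\,\frac{\det G^+_{\rm s}}{\det G^-_{\rm s}}. \tag{S5}
$$

This is the singlet case of the on-shell formula in Sec. 2.5 of Ref. [11]. The two-site state there, Eq. (2.33), is the singlet divided by $\theta+1/2$, where $\theta$ is the inhomogeneity. Removing that normalisation gives the numerator of (S5).

*Norm.* In $\mathfrak{gl}(m|n)$-invariant models, which include (1), the squared norm of a Bethe state is $\det G$ times a factor that depends only on the rapidities and $c$ (Theorem 4.1 of Ref. [12]). For real $\boldsymbol k$ the matrices (S2) are unitary, so the coefficient of $L^N$ in $\|\psi_{\boldsymbol k}\|^2$ is $\|\varphi\|^2$. This fixes the factor:

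$$
\|\psi_{\boldsymbol k}\|^2=\|\varphi\|^2\,\frac{\det G}{\det G_{\rm s}}. \tag{S6}
$$

## II. A Conserved Operator from the Hubbard Atom

Take two auxiliary fermion modes $\xi_\pm$, with $n_\sigma=\xi^\dagger_\sigma\xi_\sigma$ and $n=n_++n_-$. Set $H_{\rm at}=\kappa n+c\,n_+n_-$ and $O(x)=e^{xH_{\rm at}}Oe^{-xH_{\rm at}}$. We define $\mathcal T$ on wave functions over $\mathcal D_N$ by the kernel

$$
\mathcal T_{\boldsymbol\sigma\boldsymbol\sigma'}(\boldsymbol x|\boldsymbol y)=\mathrm{tr}\Big[(-1)^ne^{-LH_{\rm at}}\,\mathrm T\,\xi_{\sigma_N}(x_N)\cdots\xi_{\sigma_1}(x_1)\,\xi^\dagger_{\sigma_1'}(y_1)\cdots\xi^\dagger_{\sigma'_N}(y_N)\Big], \tag{S7}
$$

where $\mathrm T$ is fermionic time ordering. The kernel is antisymmetric in each set of arguments and periodic in every coordinate.

*Commutation with $H$.* We have $\xi'_\sigma=-(\kappa+cn_{-\sigma})\xi_\sigma$ and $\xi^{\dagger\prime}_\sigma=(\kappa+cn_{-\sigma})\xi^\dagger_\sigma$. Hence $\xi''=[\xi,H']$ and $\xi^{\dagger\prime\prime}=-[\xi^\dagger,H']$, with $H'=\kappa^2n+(2\kappa c+c^2)n_+n_-$. Apply $\sum_j(\partial_{x_j}^2-\partial_{y_j}^2)$ to (S7).

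1. Away from coincident points, the result is the trace of a commutator with $H'$. It vanishes because $H'$ commutes with $(-1)^ne^{-LH_{\rm at}}$.
2. Across $x_i=y_j$ the kernel jumps. Since $\{\xi,\xi^\dagger\}$ is a number, the jump does not depend on the common point. The operator $\partial_{x_i}^2-\partial_{y_j}^2$ contains the factor $\partial_{x_i}+\partial_{y_j}$, so no contact term arises.
3. At $x_i=x_j$, the identity $\{\xi'_\sigma,\xi_{-\sigma}\}=c\,\xi_\sigma\xi_{-\sigma}$ produces $2c\,\delta(x_i-x_j)$ times the kernel. The same identity for $\xi^\dagger$ produces $-2c\,\delta(y_i-y_j)$ times the kernel.

These three statements give $[H,\mathcal T]=0$.

*Eigenvalue.* Split the integral defining $\mathcal T\psi_{\boldsymbol k}$ according to the relative order of $\boldsymbol x$ and $\boldsymbol y$. Each piece integrates exponentials over a product of simplices. For generic $\kappa$ it is therefore a sum of terms in which every $y_j$ is set to $0$, to $L$ or to some $x_i$. The wave vector in $\boldsymbol x$ of such a term depends on $\kappa$, unless exactly one $y$ is attached to each $x_i$.

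The function $\mathcal T\psi_{\boldsymbol k}$ lies in a finite-dimensional eigenspace of $H$ that does not depend on $\kappa$. Only finitely many wave vectors can then occur as $\kappa$ varies, so the terms with $\kappa$-dependent wave vectors cancel.

In the remaining terms $y_j=x_j\pm0$. With $u=\kappa+ik_{P_j}$, the two choices add up to

$$
\big\{\xi_\sigma,(u+cn_{-\sigma'})^{-1}\xi^\dagger_{\sigma'}\big\}
=\frac{\delta_{\sigma\sigma'}}u-\frac{c\,(\delta_{\sigma\sigma'}n-\xi^\dagger_{\sigma'}\xi_\sigma)}{u(u+c)} . \tag{S8}
$$

For $n=0,1,2$ this equals $1/u$, $(u+c\mathcal P_{0j})/[u(u+c)]$ and $1/(u+c)$, respectively. The three sectors enter the trace with weights $1$, $-e^{-\kappa L}$ and $e^{-2bL}$. By (S3), $\mathcal T\psi_{\boldsymbol k}=\tau\psi_{\boldsymbol k}$ with $\tau$ as in (7). Continuity extends this to all $\kappa$.

Transposing inside the trace (S7) gives $\mathcal T^\dagger=\Pi\mathcal T\Pi$, where $\Pi$ is the spatial reflection. Since $\Pi$ maps $(\boldsymbol k,\boldsymbol\lambda)$ to $(-\boldsymbol k,-\boldsymbol\lambda)$, Bethe states are also left eigenvectors of $\mathcal T$, necessarily with the same eigenvalue.

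*Action on the condensate.* Let $\Delta=\xi^\dagger_-\xi^\dagger_+$, so that $[H_{\rm at},\Delta]=2b\Delta$. Applying $(2b)^{\mathcal N}\mathcal T$ to (2) inserts $2b\Delta$ at $\mathcal N$ ordered times. By particle-number conservation, this is the only nonzero term in the Dyson series for the correlator of $N$ operators $\xi$ with Hamiltonian

$$
H_{\rm at}-2b\Delta=e^\Delta H_{\rm at}e^{-\Delta}.
$$

Conjugating by $e^\Delta$, we find that the wave function of $(2b)^{\mathcal N}\mathcal T|\Psi_0\rangle$ is

$$
\mathrm{tr}\big[(-1)^ne^{-LH_{\rm at}}R_{\sigma_N}(x_N)\cdots R_{\sigma_1}(x_1)\big],\qquad R_\sigma=\xi_\sigma-\sigma\xi^\dagger_{-\sigma}. \tag{S9}
$$

At $c=0$, Wick's theorem identifies this with the BCS state.

For general $c$, use the atomic states $|0\rangle$, $|\sigma\rangle$ and $|2\rangle=\Delta|0\rangle$. They satisfy

$$
R_\sigma|0\rangle=R_\sigma|2\rangle=-\sigma|{-\sigma}\rangle,\qquad
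R_\sigma|\sigma'\rangle=\delta_{\sigma\sigma'}(|0\rangle-|2\rangle).
$$

The intervals between successive particles thus alternate between two types. A singly occupied interval of length $r$ contributes a singlet times $e^{-\kappa r}$. The next interval, of length $r'$, contributes $1-e^{-2br'}$. The even part of the trace is the part of (3) with $y_{\mathcal N}<L$. The odd part is the rest, its minus sign being cancelled by moving one fermion past the other $N-1$. This proves (6).

*Selection rule.* Both (2) and (3) are reflection invariant. By (6), a nonzero overlap requires $\tau$ to be unchanged under $(\boldsymbol k,\boldsymbol\lambda)\to(-\boldsymbol k,-\boldsymbol\lambda)$ for all $\kappa$. The functions $1,e^{-\kappa L},e^{-2\kappa L}$ are linearly independent over rational functions, so $Q_k$ and $\Lambda$ are separately unchanged. In particular, $\boldsymbol k$ is paired.

It also follows that $Q_\lambda$ and $Q_{-\lambda}$ solve the same difference equation, the second line of (7). Their discrete Wronskian is then a constant multiple of $Q_k$. Its degree is below $N$, so it vanishes, and $\boldsymbol\lambda$ is paired.

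## III. Overlaps with the Pointlike Condensate

Fix generic real $p_j$ and a generic paired solution of the second set of equations (4). Continue it to a branch $\boldsymbol\lambda(\boldsymbol k)$ on a small neighbourhood in $\mathbb R^N$. The first set of equations (4) becomes

$$
\Theta_j\equiv k_jL+\theta_j(\boldsymbol k)\in2\pi\mathbb Z .
$$

The $\theta_j$ are analytic and independent of $L$. They are real because $e^{i\theta_j}$ is an eigenvalue of a unitary scattering operator. Let $J=\det(\partial\boldsymbol\Theta/\partial\boldsymbol k)=\det G/\det G_{\rm s}$. On paired rapidities $J=J^+J^-$, with $J^\pm=\det G^\pm/\det G^\pm_{\rm s}$, and $J^-$ is the Jacobian of the $\mathcal N$ equations for $\boldsymbol p$.

At coincident points the wave function is a spin singlet, so

$$
\langle\Psi_0|\psi_{\boldsymbol k}\rangle=2^{-\mathcal N}\sum_P\langle{\rm D}|\varphi_P\rangle\int_{\mathcal D_{\mathcal N}}\!d\boldsymbol y\;e^{i\sum_j(k_{P_{2j-1}}+k_{P_{2j}})y_j}. \tag{S10}
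$$

For a paired solution, do the integrals and substitute $e^{ik_jL}=e^{-i\theta_j}$. The result is a polynomial $I(\boldsymbol p,L)$ of degree at most $\mathcal N$ in $L$, with coefficients analytic in $\boldsymbol p$.

*Step 1: $I/J^+$ is independent of $L$.* Let $\chi$ be a smooth function compactly supported in the neighbourhood. For large $L$, Poisson summation in $\boldsymbol\Theta$ gives

$$
F\equiv\sum_{\boldsymbol\Theta\in2\pi\mathbb Z^N}\frac{\chi\,e^{-\frac{iL}2\sum_jk_j}}{J}\,\psi_{\boldsymbol k}
=\sum_{\boldsymbol m\in\mathbb Z^N}\int\!\frac{d^Nk}{(2\pi)^N}\,\chi\,e^{i\boldsymbol m\cdot\boldsymbol\Theta-\frac{iL}2\sum_jk_j}\,\psi_{\boldsymbol k}.
$$

For $\boldsymbol x\in\mathcal D_N$, the gradient of the phase has components $x_j-L/2+m_{P_j}L+O(|\boldsymbol m|)$. If $\boldsymbol m\ne0$, its size is at least a constant times $|\boldsymbol m|L$. Repeated integration by parts shows that these terms sum to $O(L^{-\infty})$. The term $\boldsymbol m=0$ is a fixed, rapidly decreasing function of the variables $x_j-L/2$. Hence $\langle\Psi_0|F\rangle$ is a constant plus $O(L^{-\infty})$.

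By the selection rule, only paired solutions contribute to $\langle\Psi_0|F\rangle$. A second Poisson summation, now with Jacobian $J^-$, gives

$$
\langle\Psi_0|F\rangle=\int\!\frac{d^{\mathcal N}p}{(2\pi)^{\mathcal N}}\;\chi\,\frac I{J^+}+O(L^{-\infty}).
$$

The ratio $I/J^+$ is rational in $L$ and has a convergent expansion in $1/L$. Since $\chi$ is arbitrary, every coefficient except the constant one vanishes. As $J^+=L^{\mathcal N}+\dots$, the ratio equals the coefficient of $L^{\mathcal N}$ in $I$.

*Step 2: the leading coefficient.* The integral in (S10) has degree $\mathcal N$ only if $k_{P_{2j-1}}+k_{P_{2j}}=0$ for all $j$, and it then equals $L^{\mathcal N}/\mathcal N!$. Such permutations reorder the pairs and flip some of them.

Exchanging adjacent pairs $(p,-p)$ and $(p',-p')$ acts on their four spins as

$$
\check R_2(p+p')\,\check R_1(p-p')\,\check R_3(p'-p)\,\check R_2(-p-p').
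$$

The covector $\langle{\rm D}|$ projects these spins onto total spin zero, where $\mathcal P_{12}=\mathcal P_{34}$. There the product is the identity by (S2). A flip multiplies $\langle{\rm D}|\varphi_P\rangle$ by $(p-ic/2)/(p+ic/2)$. Summing over all orderings and flips gives

$$
\langle\Psi_0|\psi_{\boldsymbol k}\rangle=J^+\,\langle{\rm D}|\varphi\rangle\prod_j\frac{p_j}{p_j+ic/2}. \tag{S11}
$$

Equations (S5), (S6) and (S11) yield (5). The factors $p_j^2+c^2/4$ cancel between (S5) and (S11).

Equation (S11) is an algebraic identity on the branch $\boldsymbol\lambda(\boldsymbol p)$, valid for all $L$. So are (S5) and (S6), once the conjugate wave function is written as the Bethe function with rapidities $(-\boldsymbol k,-\boldsymbol\lambda)$. The branch through any generic complex solution continues to generic real $\boldsymbol p$. Thus (5) also holds for states that contain bound pairs.

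*Free limit.* For $\mathcal N=2$ and $c\to0$, the variable $y=\lambda_1^2$ solves $3y^2-(p_1^2+p_2^2)y-p_1^2p_2^2=0$, and $\det G^+/\det G^-\to4y^2/(3y^2+p_1^2p_2^2)$. The two roots $y_1,y_2$ give the weights $4y_2/(y_2-y_1)$ and $4y_1/(y_1-y_2)$. Their sum is $4$, as stated in the main text.

## IV. The Quench Action for Molecules of Finite Size

Set $c=-1$. Let $\mathsf a$ denote convolution with $[2\pi(x^2+1/4)]^{-1}$, whose Fourier multiplier is $e^{-|\omega|/2}$. Define

$$
A_{nm}=\frac{1+\mathsf a^2}{1-\mathsf a^2}\big(\mathsf a^{|n-m|}-\mathsf a^{n+m}\big),
$$

which is a polynomial in $\mathsf a$. The Bethe-Takahashi equations are [10]

$$
\begin{gathered}
\rho+\rho^h=\frac1{2\pi}-\mathsf a\tilde\sigma-\sum_n\mathsf a^n\sigma_n,\qquad
\tilde\sigma+\tilde\sigma^h=\frac1\pi-\mathsf a^2\tilde\sigma-\mathsf a\rho,\\
\sigma_n^h=\mathsf a^n\rho-\sum_mA_{nm}\sigma_m .
\end{gathered}\tag{S12}
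$$

*The first term of $\tau$ dominates.* For complex $b$ define

$$
U(b)=\lim\frac1L\log\Big|\frac{Q_k(b+\frac12)}{Q_k(b-\frac12)}\Big|,\qquad
V(b)=\lim\frac1L\log\Big|\frac{Q_\lambda(b)}{Q_\lambda(b-1)}\Big| .
$$

After inserting $\Lambda$, the eigenvalue $\tau$ has four terms. Relative to the first, the others have moduli $e^{Le_i}$ to leading order, with

$$
e_1=V(b+1)-\mathrm{Re}\,b-\tfrac12,\qquad
e_2=U(b)-V(b)-\mathrm{Re}\,b-\tfrac12,\qquad
e_3=U(b)-2\,\mathrm{Re}\,b .
$$

For string solutions these functions are continuous. They are also bounded and harmonic in each strip between consecutive lines $\mathrm{Re}\,b=m/2$. Let $U_m$ and $V_m$ be the values on those lines.

The kernel $g_{j,l}=(f_l-f_j)/2$ is positive for $l>j$ and has integral $\pi(l-j)/2$. Since the hole densities are non-negative, (S12) gives

$$
U_0=0,\qquad U_1=g_{0,2}*(\rho+\mathsf a\tilde\sigma)\le\tfrac12,\qquad
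U_{m\ge2}=g_{m-2,m}*(\mathsf a\rho+\tilde\sigma+\mathsf a^2\tilde\sigma)\le1 .
$$

Next, $V_1=0$ and $V_0=-V_2$. A Fourier transform shows that $g_{|m-n|,m+n}=A_{mn}C$, where $C(x)=\log\coth(\pi|x|/2)$ is positive with integral $\pi/2$. Thus, for $m\ge1$,

$$
0\le V_{m+1}=\sum_ng_{|m-n|,m+n}*(\sigma_n+\delta_{n1}\tilde\sigma)=\tfrac12-C*(\sigma_m^h+\mathsf a^{m-1}\tilde\sigma^h)\le\tfrac12 .
$$

Each $e_i$ is therefore at most $0$ on the line $m=0$ and at most $-1/2$ on the lines $m\ge1$. By the maximum principle, $e_i\le-\min(b,1/2)$ for real $b>0$.

Hence $\tau\simeq\prod_j(p_j^2+\kappa^2)^{-1}$. Multiplying the resulting one-particle factors over each string gives (9).

*Saddle point.* We fix the density with a multiplier $\mu$. We impose zero magnetisation, $\int\rho=2\sum_nn\int\sigma_n$, with a multiplier $B$. Varying (8) gives

$$
\log\tilde\eta=\tilde h-2\mu+\mathsf a^2\log(1+\tilde\eta^{-1})+\mathsf a\log(1+\zeta^{-1}), \tag{S13}
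$$

$$
\log\zeta=h-\mu+B+\mathsf a\log(1+\tilde\eta^{-1})-\sum_m\mathsf a^m\log(1+\eta_m^{-1}), \tag{S14}
$$

$$
\log(1+\eta_n)=h_n-2nB+\mathsf a^n\log(1+\zeta^{-1})+\sum_mA_{nm}\log(1+\eta_m^{-1}). \tag{S15}
$$

Zero magnetisation lies on the boundary of the allowed region, and $B$ diverges together with the sums over $m$. We cut these sums at $m=K$, let $B$ depend on $K$, and send $K\to\infty$. The action is convex and the constraints are linear, so a saddle point is a minimum.

## V. Solution of the Saddle-Point Equations

We show that (12) solves (S13)–(S15) with $\mu=\log z$ and $B=\log(K^2/4)$. The ansatz is a Wronskian solution of the Y-system, a device used for instance in Ref. [19].

*Algebraic identities.* Write $g^\pm(x)=g(x\pm i/2)$, and set $w=(q^+-q^-)/2i$ and $W_m=|w(x+im/2)|^2$. From (11),

$$
t_m=\frac{q(x+im/2)-q(-x+im/2)}{2ix}.
$$

Using $\overline{q(x)}=q(-\bar x)$ and expanding the products gives

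$$
(x^2+\tfrac14)\,t_m^+t_m^-=x^2t_{m+1}t_{m-1}+W_m=W_m(1+Y_m). \tag{S16}
$$

Since $D_m=(x^2+r_m^2-\nu^2)^2+4r_m^2\nu^2$, we also have

$$
t_{-1}=-\frac{(x^2+b^2)^2}{D_{-1}},\qquad t_0=\frac z{D_0},\qquad t_1=\frac{(x^2+\beta)^2+\Gamma^2}{D_1}. \tag{S17}
$$

Together with $D_0^+D_0^-=D_1D_{-1}$, these relations show that the function $\tilde\eta$ in (12) equals $-Y_0/(1+Y_0)$.

*Analyticity.* For $|\mathrm{Im}\,x|<r_m$, both factors of $D_m$ have positive real part. For $m\ge1$, $t_m$ therefore avoids $(-\infty,0]$ in this strip, and $r_m>1/2$. Writing $\ell_m=\log|t_m|$ on the real line, we get

$$
\log(t_m^+t_m^-)=(\mathsf a+\mathsf a^{-1})\ell_m,\qquad m\ge1 .
$$

The function $w$ is analytic in the closed upper half plane, with $w=x[1+O(x^{-4})]$ and $w(0)\in i\mathbb R_{>0}$. On the real line,

$$
\mathrm{Re}\,\frac{w(x)-w(0)}x=\frac{t_1-t_{-1}}2>0 .
$$

This positivity extends to the upper half plane, where also $\mathrm{Re}[w(0)/x]\ge0$. Hence $w$ has no zeros there. With $\omega_m=\log W_m$, Poisson's formula gives

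$$
\mathsf a\,\omega_m=\omega_{m+1},\qquad \mathsf a\log D_m=\log D_{m+1},\qquad
\mathsf a\log(x^2+y^2)=\log\big[x^2+(y+\tfrac12)^2\big]\quad(y\ge0). \tag{S18}
$$

*Verification.* By (S16),

$$
\begin{aligned}
\log(1+\zeta^{-1})&=f_1+(\mathsf a+\mathsf a^{-1})\ell_1-\omega_1,\\
\log(1+\tilde\eta^{-1})&=\omega_0-f_0-\ell_1-\ell_{-1},\\
\log(1+\eta_m^{-1})&=f_1-f_0+(\mathsf a+\mathsf a^{-1})\ell_{m+1}-\ell_{m+2}-\ell_m .
\end{aligned}\tag{S19}
$$

The two convolutions in (S13) add up to

$$
\ell_1-\mathsf a^2\ell_{-1}=\log\frac{(x^2+\beta)^2+\Gamma^2}{[x^2+(b+1)^2]^2}.
$$

Adding $\tilde h-2\mu$ gives $\log\tilde\eta$, so (S13) holds.

The sum in (S14) telescopes to

$$
\ell_2-\mathsf a\ell_1-f_1+\big[f_{K+1}+\mathsf a^{K+1}\ell_{K+1}-\mathsf a^K\ell_{K+2}\big].
$$

Since $\ell_K=\log K+O(K^{-4})$ uniformly in $x$, the bracket is $B+o(1)$. Equations (S17) and (S18) give $\mathsf a\ell_{-1}=h+f_0+\ell_0-\mu$. The right side of (S14) thus tends to $\omega_1-f_0-\ell_0-\ell_2=\log\zeta$.

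For (S15) we use two identities that follow from the definition of $A_{nm}$, with $A_{n0}=0$ and $K\ge n$:

$$
\begin{gathered}
(\mathsf a+\mathsf a^{-1})A_{nm}-A_{n,m+1}-A_{n,m-1}=(\mathsf a+\mathsf a^{-1})\delta_{nm},\\
(\mathsf a-1)\sum_{m=1}^KA_{nm}=A_{n,K+1}-(1+\mathsf a^2)\sum_{l=0}^{n-1}\mathsf a^l .
\end{gathered}
$$

Summation by parts turns the sum in (S15) into

$$
\log(t_{n+1}^+t_{n+1}^-)-A_{n1}\ell_1-h_n+f_1-f_{n+1}+\big[A_{n,K+1}(f_0+\ell_{K+1})-A_{nK}\ell_{K+2}\big].
$$

The bracket is $2nB+o(1)$. Moreover $\mathsf a^n\log(1+\zeta^{-1})=f_{n+1}+A_{n1}\ell_1-\omega_{n+1}$. The right side of (S15) thus tends to $f_1+\log(t^+_{n+1}t^-_{n+1})-\omega_{n+1}$, which equals $\log(1+\eta_n)$ by (S16).

*Distributions.* Following Ref. [7], differentiate (S13)–(S15) with respect to $\mu$. The multiplier $B$ does not depend on $\mu$, and the derivatives of both brackets vanish as $K\to\infty$. The result is (S12) with

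$$
2\pi\rho=\partial_\mu\log(1+\zeta^{-1}),\quad
2\pi\tilde\sigma=\partial_\mu\log(1+\tilde\eta^{-1}),\quad
2\pi\sigma_n=-\partial_\mu\log(1+\eta_n^{-1}). \tag{S20}
$$

*Positivity.* Put $v_m=(2\pi)^{-1}\partial_\mu\log(1+Y_m)$, so that $v_0=\tilde\sigma^h$, $v_1=\rho$ and $v_{n+1}=\sigma_n^h$. Both $(x^2+\beta)/z$ and $\Gamma^2/z^2$ decrease with $s$, while $\mu$ increases. Hence $\tilde\eta$ decreases with $\mu$, and $v_0\ge0$.

The decoupled form of (S12) is

$$
(1+Y_m^{-1})\,v_m=\frac1{2\cosh\pi x}*(v_{m-1}+v_{m+1}),\qquad m\ge1 .
$$

The kernel is positive with integral $1/2$. We also have $v_m(0)=0$, $Y_m>0$ for $x\neq0$, and $v_m(x)\to0$ as $|x|+m\to\infty$. A negative infimum over $m$ and $x$ would be attained at some $x\ne0$, where it would contradict this equation. All distributions are therefore non-negative.

## VI. Bound Fraction and Sum Rules

Closing the contour in the upper half plane gives $\int(\omega_m-f_m)=\int x^2(\omega_m-f_m)=0$. It follows that $\int\sigma^h_n=\pi^{-1}\int\partial_\mu\ell_{n+1}=O(n^{-3})$. Integrating the last equation of (S12) and letting $n\to\infty$ then shows that the magnetisation vanishes.

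Let $\mathcal R=\mathrm{Re}\sqrt{\beta+i\Gamma}$. From (S17),

$$
\int\ell_{-1}=2\pi(2b-s),\qquad\int\ell_1=2\pi(2\mathcal R-s-2).
$$

Hence, by (S19),

$$
\int\!\frac{dx}{2\pi}\log(1+\zeta^{-1})=4\mathcal R-2s-4,\qquad
\int\!\frac{dx}{2\pi}\log(1+\tilde\eta^{-1})=2s+2-2b-2\mathcal R . \tag{S21}
$$

Differentiating gives $d=\int\rho+2\int\tilde\sigma=2\,\partial_\mu s$. This is (10), and it turns (S20) into (13). The second integral gives (14).

The limits (15) follow from three expansions.

- For $d\to0$, $s\to2b$ and $2\mathcal R=2\sqrt\beta+\Gamma^2/(4\beta^{3/2})+O(\Gamma^4)$.
- For $d\to\infty$, $2\mathcal R\simeq2^{1/4}s$.
- For $b\to\infty$, $\epsilon\equiv s-2b\to d/2$ and $2\mathcal R=2b+2+2\epsilon-(2\epsilon+5\epsilon^2/2)/b+O(b^{-2})$.

The tails (16) follow from $Y_1\simeq2z/x^4$ and $\tilde\eta\simeq x^8/z^2$.

*Norm.* Let $\Omega$ be the exponential growth rate in $L$ of $\sum_{\mathcal N}(z/4b^2)^{\mathcal N}\langle\Phi_\kappa|\Phi_\kappa\rangle$. The value of the action at the saddle point predicts

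$$
\Omega=\int\!\frac{dx}{4\pi}\Big[\log(1+\zeta^{-1})+2\log(1+\tilde\eta^{-1})\Big]=s-2b .
$$

We now compute $\Omega$ directly. The two singlet coverings of given points on the ring have normalised spin overlap of modulus $2^{1-\mathcal N}$, so they do not interfere in the thermodynamic limit. The norm is then the partition function of a chain of alternating intervals with weights $2e^{-2\kappa r}$ and $j(r)^2$, where $j=1-e^{-2br}$. Its growth rate makes the product of the Laplace transforms equal to one:

$$
\frac z{4b^2}\cdot\frac2{\Omega+2\kappa}\cdot\frac{8b^2}{\Omega(\Omega+2b)(\Omega+4b)}=1 .
$$

The positive root is $\Omega=s-2b$. The saddle point therefore accounts for the norm of the initial state to exponential accuracy.

*Energy.* In $\int x^2\rho+\int(2x^2-\frac12)\tilde\sigma$, the terms with $\omega_m-f_m$ vanish and those with $\ell_1$ cancel. The energy density is

$$
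-\frac1{2\pi}\,\partial_\mu\!\int\!dx\,\big(2x^2-\tfrac12\big)\ell_{-1}=\frac d2\Big(s^2-2b^2-\frac12\Big).
$$

In the state (3), the interval lengths become independent in the thermodynamic limit. Molecules have weight $e^{-(s+1)r}$ and gaps have weight $e^{-(s-2b)r}j(r)^2$. The kinetic energy per molecule is

$$
2\big\langle(\kappa+j'/j)^2\big\rangle=2\kappa^2+(s-2b)(2\kappa+s),
$$

and the interaction energy per molecule is $-(s+1)$. Their sum is $s^2-2b^2-\frac12$, in agreement with the stationary distributions.
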